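# Competitive demand learning: regret independent of the number of firms, and sharp rates of convergence to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose $F$ firms repeatedly compete on price under unknown nonparametric demand satisfying diagonal dominance. Using a coordinating platform, Yang, Lee and Chen obtained regret $O(F\sqrt T)$, squared price error $O(F^2T^{-1/2})$ and revenue difference $O(F^2T^{3/4})$. We determine the minimax order of all three quantities in both $F$ and $T$:
$$\sqrt T,\qquad F\sqrt{(\log F)/T},\qquad T^{3/4}(\log F)^{1/4}.$$
The optimal regret is attained by a policy in which each firm sees only its own revenue and knows neither $F$, $T$, nor any constant of the demand. The three optima cannot be attained simultaneously, and we find the exact trade-off between them.

## 1. Model and previous results

Firm $i\in\{1,\dots,F\}$ chooses prices in $P_i=[l_i,u_i]$. We choose the price unit so that $u_i-l_i\ge1$ for all $i$, and put $P=\prod_iP_i$. In period $t$ the firms simultaneously post $p_t\in P$, and firm $i$ observes its demand $D_{i,t}=\lambda_i(p_t)+\varepsilon_{i,t}$. The functions $\lambda_i\in C^2(P)$ are unknown. Write
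$$r_i(p)=p_i\lambda_i(p),\qquad g_i=\partial_i r_i,\qquad \eta_{i,t}=p_{i,t}\varepsilon_{i,t}.$$

For $0<\mu\le1\le L$, let $\mathcal G_F(\mu,L)$ be the class of markets satisfying the following for every $i$.

- **(A1)** On $P$, each of $|r_i|$, $\|\nabla r_i\|_1$ and $\|\nabla g_i\|_1$ is at most $L$.
- **(A2)** On $P$, $\;-\partial_ig_i-\sum_{j\ne i}|\partial_jg_i|\ge\mu$.
- **(A3)** Conditionally on everything preceding the period-$t$ demands, $\mathbb E\eta_{i,t}=0$ and $\mathbb Ee^{|\eta_{i,t}|/L}\le2$.

Yang, Lee and Chen [1] work with $C^2$ demand, light-tailed shocks, and revenues that are concave in own price and diagonally dominant. By compactness, every such market lies in some $\mathcal G_F(\mu,L)$. The constants need not grow with $F$. For example, the linear markets in their experiments have $\mu=0.9$ and a common $L$. Our upper bounds need neither their sign conditions on demand nor an interior equilibrium.

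There is a unique Nash equilibrium $p^*$ (Lemma 1). Put $V_i(p)=\max_{y\in P_i}r_i(y,p_{-i})-r_i(p)$. Theorems 1–3 of [1] bound, respectively, the *price error*, the *revenue difference* and the *regret*:
$$\mathbb E\|p_T-p^*\|_2^2,\qquad \Delta_i(T)=\mathbb E\sum_{t\le T}|r_i(p_t)-r_i(p^*)|,\qquad R_i(T)=\mathbb E\sum_{t\le T}V_i(p_t).$$

The best previous results known to us are as follows.

| Work | Setting | Guarantees |
|---|---|---|
| Yang, Lee, Chen [1] | This model; a platform collects demand estimates and computes prices | Regret $O(F\sqrt T)$; error $O(F^2/\sqrt T)$; revenue difference $O(F^2T^{3/4})$ |
| Li, Mehrotra [2] | Tâtonnement-stable games; own noisy data only | Regret $\tilde O(T^{2/3})$; convergence rate $\tilde O(T^{-1/3})$ with constants independent of $F$ |
| Li, Shi, Mehrotra [3] | Linear demand | Regret of order $\sqrt T$, optimal in $T$ |
| Bracale et al. [4] | Generalized linear demand, known link | Regret $\tilde O(F^2\sqrt T)$ |
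| Bracale et al. [5] | Single-index demand, unknown link | Regret $\tilde O(F^{3/2}T^{5/7})$ |
| Light, Wang [6] | Nonparametric, decentralized | Error $\tilde O(T^{-1/2})$ for a fixed market |
| Ba, Lin, Zhang, Zhou [7] | Strongly monotone games of dimension $d$ | Error $\tilde O(d/\sqrt T)$ |

Condition (A2) does not imply strong monotonicity, so [7] does not cover this model. None of these works gives $\sqrt T$ regret uniformly in $F$ for nonparametric demand, or the sharp dependence on $F$ in this model.

## 2. New results

Throughout, $C$ denotes a constant depending **only on $\mu$ and $L$**, which may change from line to line. Put
$$\Lambda=\log(eF),\qquad \tilde\Lambda=\Lambda\log^5(e\Lambda).$$
In our policies each firm uses only its own revenues, private coins, and a common calendar fixed in advance. It does not observe its rivals' prices.

**Theorem 1 (one policy for all markets).** There is a policy, independent of $F,T,\mu,L$, such that in every market of $\mathcal G_F(\mu,L)$, for all $i$ and $T$,
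$$R_i(T)\le C\sqrt T,\qquad \mathbb E\|p_T-p^*\|_\infty^2\le \frac{C\tilde\Lambda}{\sqrt T},\qquad \Delta_i(T)\le C\tilde\Lambda^{1/2}T^{3/4}.$$
The regret bound for firm $i$ holds even if its rivals use arbitrary strategies that obey the speed limit defined in Section 3.

**Theorem 2 (trade-off).** For each $\theta\in[1,\sqrt\Lambda]$ there is a policy, depending on $F,\mu,L,\theta$ but not on $T$, such that in every market of $\mathcal G_F(\mu,L)$, for all $i$ and $T$,
$$R_i(T)\le C\theta\sqrt T,\qquad \mathbb E\|p_T-p^*\|_\infty^2\le \frac{C\Lambda}{\theta\sqrt T},\qquad \Delta_i(T)\le C\sqrt{\Lambda/\theta}\;T^{3/4}.$$

Euclidean bounds follow from $\|\cdot\|_2^2\le F\|\cdot\|_\infty^2$.

For the lower bound, fix $F\ge3$, $\mu\le1/2$ and $L\ge4$. Let $\mathcal M\subset\mathcal G_F(\mu,L)$ consist of the markets with $P_i=[\frac12,\frac32]$, independent standard normal shocks, $\lambda_i>0$, $\partial_i\lambda_i<0$, and $\partial_j\lambda_i>0$ for $j\ne i$. These markets satisfy all the assumptions of [1].

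**Theorem 3 (matching lower bounds).** There is an absolute constant $c>0$ with the following property. Take any policy, even a centralized one that knows $T$ and sees all prices and demands. Suppose $\max_iR_i(T)\le R$ throughout $\mathcal M$. Then $R\ge c\sqrt T$, and
$$\sup_{\mathcal M}\mathbb E\|p_T-p^*\|_2^2\ge cF\rho,\qquad \sup_{\mathcal M}\max_i\Delta_i(T)\ge cT\sqrt\rho,$$
where
$$\rho=\min\Big\{1,\ \max\Big(\frac{\Lambda}{R},\sqrt{\frac\Lambda T}\Big)\Big\}.$$

For $T\ge\Lambda^2$, the last two bounds of Theorem 2 are therefore optimal up to constants at every regret level $\theta\sqrt T$. The two endpoints give:

| | Bound in [1] | Minimax order | Optimal order subject to regret $O(\sqrt T)$ |
|---|---|---|---|
| Regret | $F\sqrt T$ | $\sqrt T$ | $\sqrt T$ |
| Price error | $F^2/\sqrt T$ | $F\sqrt{\Lambda/T}$ | $F\Lambda/\sqrt T$ |
| Revenue difference | $F^2T^{3/4}$ | $\Lambda^{1/4}T^{3/4}$ | $\Lambda^{1/2}T^{3/4}$ |

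The bound $R\ge c\sqrt T$ is of a known kind [3, 8] and is included for completeness. The new claims are the upper bounds and the other two lower bounds.

The logarithm disappears when each rival's influence is bounded by a fixed weight, as it is for linear demand.

**Corollary 4.** Suppose in addition that $\sum_j\sup_P|\partial_jr_i|\le L$ for all $i$. Suppose also that $|\partial_jg_i|\le w_{ij}|\partial_ig_i|$ on $P$ for $j\ne i$, where the constants $w_{ij}$ satisfy $\sum_{j\ne i}w_{ij}\le\gamma<1$. Then the policy of Theorem 1 satisfies
$$\sum_{t\le T}\mathbb E(p_{i,t}-p_i^*)^2\le\frac{C\sqrt T}{(1-\gamma)^2},\qquad \Delta_i(T)\le\frac{CT^{3/4}}{1-\gamma}.$$

**Method and credit.** The usual analysis bounds regret by distance to equilibrium, which exposes each firm to the errors of all its rivals. We instead give all firms the same maximal step. By (A2), a firm that takes a full step in the right direction reduces its own marginal revenue in absolute value, whatever its rivals do. Its regret can then be bounded using only its own statistical errors.

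This is related to the observation in [2] that the worst-off learners make progress. Our local experiment combines simultaneous random perturbation [9] with a sequential test in the style of Wald. The lower bound combines uninformative prices [8] with the idea that computing the parity of $n$ noisy bits takes order $n\log n$ queries [10]. We prove everything needed from these ideas below.

## 3. The policy

A *schedule* is a sequence of pairs of positive integers $(m_j,\Gamma_j)_{j\ge0}$ with $m_j$ nondecreasing.

**Calendar.** Time is divided into blocks $b=0,1,2,\dots$. Block $b$ runs through *levels* $j=b,b-1,\dots,0$. Level $j$ consists of $m_j$ *rounds*, each with
$$\text{step } s_j=2^{j-b}\qquad\text{and length } n_j=\Gamma_js_j^{-4}\text{ periods}.$$
Let $N_b=\sum_{j\le b}m_jn_j$. The block ends with a *pause* of $W_b$ periods. The $W_b$ are independent and uniform on $\{0,\dots,N_b-1\}$, and are drawn and published in advance.

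**Speed limit.** A firm *obeys the speed limit* if it keeps a base price $x_i\in P_i$, determined by the past, such that:

- during a round with step $s$, it posts prices within $s$ of $x_i$;
- $x_i$ changes only at the end of a round, by at most that round's step;
- during pauses, it posts $x_i$.

**Firm $i$'s rule.** The initial base price is arbitrary. In a round with step $s$ and length $n$, put
$$x_i^+=\min(x_i+s,u_i),\qquad x_i^-=\max(x_i-s,l_i),\qquad S=0.$$

1. In each period of the round, as long as $|S|<ns^2$, draw a private fair sign $\xi$. Post $x_i^\xi$, and add $\xi$ times the realized revenue to $S$.
2. Once $|S|\ge ns^2$, freeze $S$ and post $x_i^{\operatorname{sgn}S}$ for the rest of the round.
3. At the end of the round, replace $x_i$ by $x_i^{\operatorname{sgn}S}$, where $\operatorname{sgn}0=+$.

During pauses the firm posts $x_i$. This rule obeys the speed limit.

**Schedules.** Theorem 1 uses the *universal schedule*, for which we set $\theta=1$:
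$$m_j=j+1,\qquad \Gamma_j=\lceil4^j/(j+1)^3\rceil.$$
Theorem 2 uses the *tuned schedule*:
$$m_j=\lceil3L/\mu\rceil,\qquad \Gamma_j=\big\lceil\theta^24^j\,(2^{-j}+2^{-|j-j_*|})\big\rceil,\qquad j_*=\lceil\log_4(\Lambda/\theta^2)\rceil.$$

## 4. Proof of the upper bounds

### 4.1 The residual

Define $\phi_i(x)=0$ if $x_i=u_i$ and $g_i(x)\ge0$, or if $x_i=l_i$ and $g_i(x)\le0$. Otherwise define $\phi_i(x)=|g_i(x)|$. By concavity in own price, $x$ is an equilibrium exactly when all $\phi_i(x)$ vanish.

**Lemma 1.** Let $x,y,p\in P$.

(a) If $y_i-x_i=\|y-x\|_\infty=d$, then $g_i(y)\le g_i(x)-\mu d$.

(b) There is a unique equilibrium $p^*$, and $\|x-p^*\|_\infty\le\max_i\phi_i(x)/\mu\le L/\mu$.

(c) If $\|p-x\|_\infty\le d$, then
$$V_i(p)\le\frac{(\phi_i(x)+Ld)^2}{2\mu}+\big[r_i(x_i,p_{-i})-r_i(p)\big],$$
and the bracket is at most $(|g_i(x)|+Ld)d$.

*Proof.* (a) Integrate $\nabla g_i$ along the segment from $x$ to $y$ and use (A2).

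(b) Best responses are unique and continuous, so Brouwer's theorem gives an equilibrium $p^*$. Let $d=\|x-p^*\|_\infty>0$ be attained at coordinate $i$. Suppose $p_i^*=x_i+d$; the other case is symmetric. Then $p_i^*>l_i$, so $g_i(p^*)\ge0$, and (a) gives $g_i(x)\ge\mu d$. Since $x_i<u_i$, we have $\phi_i(x)\ge\mu d$. This also proves uniqueness.

(c) Put $x'=(x_i,p_{-i})$. For fixed $x_i$, the residual is a 1-Lipschitz function of $g_i$. Hence $\phi_i(x')\le\phi_i(x)+Ld$. For $z\in P_i$, strong concavity gives
$$r_i(z,p_{-i})-r_i(x')\le\phi_i(x')|z-x_i|-\tfrac\mu2(z-x_i)^2\le\frac{\phi_i(x')^2}{2\mu}.$$
Finally, $|g_i|\le|g_i(x)|+Ld$ on the segment from $x'$ to $p$, which bounds the bracket. ∎

### 4.2 One round

Suppose firm $i$ follows the rule and all firms obey the speed limit. Consider a round with step $s$, length $n=\Gamma s^{-4}$ and initial base vector $x$. Put $g=g_i(x)$.

Say that firm $i$ makes a *mistake* in this round if $|g|\ge2Ls$ and the final sign of $S$ differs from the sign of $g$. Set $c_0=1/(704L^2)$.

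**Lemma 2.** Conditionally on the history before the round:

(a) the probability of a mistake is at most $\exp(-c_0\Gamma|g|/s)$;

(b) $\mathbb E\sum_{t\in\text{round}}\big[r_i(x_i,p_{-i,t})-r_i(p_t)\big]\le Cns^2$.

*Proof.* If $|g|<2Ls$, there is no mistake, and each summand in (b) is at most $3Ls^2$ by Lemma 1(c). By symmetry, we may now assume $g\ge2Ls$. Then $g_i\in[g/2,3g/2]$ at all points within sup-distance $s$ of $x$. Also $x_i^+-x_i^-\ge s$, because $s\le1\le u_i-l_i$.

Let $X$ be an increment of $S$. Condition on the past and on the rivals' current prices. The current sign $\xi$ is still fair, so
$$\mathbb EX=\tfrac12\big[r_i(x_i^+,p_{-i,t})-r_i(x_i^-,p_{-i,t})\big]\ge gs/4,\qquad \mathbb Ee^{|X|/L}\le2e.$$
Put $a=gs/(176L^2)\le1/(2L)$ and $\kappa=ags/8$. Using $X^2\le8L^2e^{|X|/(2L)}$, we get
$$\mathbb Ee^{-aX}\le1-a\,\mathbb EX+\tfrac{a^2}2\,\mathbb E\big[X^2e^{|X|/(2L)}\big]\le1-\tfrac{ags}4+22L^2a^2\le e^{-\kappa}.$$
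Let $\tau\le n$ be the number of randomized periods, and $S_k$ the sum of the first $k$ increments. Then
$$U_k=\exp\big(-aS_{k\wedge\tau}+\kappa(k\wedge\tau)\big)$$
is a supermartingale with $U_0=1$.

(a) On a mistake, either $S_\tau\le-ns^2$, or $\tau=n$ and $S_n\le0$. Since $g\ge2s$, both cases give $\log U_n\ge ans^2/4=c_0\Gamma g/s$. Apply Markov's inequality.

(b) A summand is nonpositive when $x_i^+$ is posted, and is at most $3gs/2$ otherwise. So the sum is at most $\frac32gs\,(\tau+n\mathbf 1_{\text{mistake}})$.

On $\{\tau>k\}$ we have $S_k<ns^2$. Hence $\mathbb P(\tau>k)\le\min\{1,e^{ans^2-\kappa k}\}$, and $\mathbb E\tau\le1+(ans^2+1)/\kappa$. Therefore
$$gs\,\mathbb E\tau\le gs+8ns^2+8/a\le Cns^2,$$
where we used $gs\le L$, $1/a\le88L/s^2$ and $ns^2\ge s^{-2}\ge1$. By (a) and $e^{-y}\le1/y$, we also have $gsn\,\mathbb P(\text{mistake})\le ns^2/c_0$. ∎

The next lemma is deterministic, and it is the reason $F$ does not enter the regret. Let $j_0$ be the first index with $m_{j_0}\ge3L/\mu$, and put $K=6L\,2^{j_0}$. For both schedules, $K\le C$.

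**Lemma 3.** Fix a block. At the start of any level-$j$ round before which firm $i$ has made no mistake in this block, $\phi_i(x)\le Ks_j$. If firm $i$ makes no mistake in the block, then $\phi_i(x)\le Ks_0$ during the pause.

*Proof.* We first show that a round without a mistake, taking the base vector from $x$ to $x'$, satisfies
$$\phi_i(x')\le\max\{3Ls,\ \phi_i(x)-\mu s\}.\tag{1}$$
The speed limit gives $\|x'-x\|_\infty\le s$. If $|g|<2Ls$, then $|g_i(x')|\le3Ls$, which gives (1).

Suppose $g\ge2Ls$. Then $g_i(x')>0$ and $x_i'=x_i^+$. If $x_i'=u_i$, then $\phi_i(x')=0$. Otherwise $x_i'=x_i+s$ and $\phi_i(x)=g$, so Lemma 1(a) gives $\phi_i(x')\le g_i(x')\le g-\mu s$. The case $g\le-2Ls$ is symmetric. This proves (1).

The block starts with $\phi_i\le L\le6Ls_b$. Suppose a level $j\ge j_0$ starts with $\phi_i\le6Ls_j$. By (1), this bound persists through the level as long as there is no mistake. Since $m_j\mu\ge3L$, the level ends with $\phi_i\le3Ls_j$, which is the starting bound required for the next level.

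At levels below $j_0$, inequality (1) preserves the bound $\phi_i\le6Ls_{\min(b,j_0)}\le Ks_0$. ∎

### 4.3 The schedules

Let $j_1$ be the largest $j$ with $c_0\Gamma_j<\Lambda$, or $0$ if there is none. Define
$$A=\sum_{j\ge0}m_j\Gamma_j4^{-j},\qquad B=\sum_{j\ge0}m_j^34^je^{-c_0\Gamma_j},\qquad H=m_{j_1}^24^{j_1}\ge1.$$

**Lemma 4.** Both schedules satisfy $\Gamma_0\ge\theta^2$, $A\le C\theta^2$ and $B\le C$. The universal schedule has $H\le C\tilde\Lambda$, and the tuned schedule has $H\le C\Lambda/\theta^2$.

*Proof.* The bound on $\Gamma_0$ is immediate.

For the universal schedule, $A\le\sum_j(j+1)^{-2}+\sum_j(j+1)4^{-j}<4$, and $B$ is a convergent series depending only on $L$. Also $4^{j_1}\le(j_1+1)^3\Lambda/c_0$. This gives $j_1+1\le C\log(e\Lambda)$, and then $H\le C\tilde\Lambda$.

For the tuned schedule, $A\le m_0(5\theta^2+4/3)$, and $\Gamma_j\ge2^j$ gives $B\le C$. For $j\ge j_*$ we have $\Gamma_j\ge\theta^24^{j_*}2^{j-j_*}\ge\Lambda2^{j-j_*}$. Hence $4^{j_1}\le4^{j_*}/c_0^2\le C\Lambda/\theta^2$. ∎

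Let $s(t)$ be the step of the round containing period $t$. During the pause of block $b$, set $s(t)=2^{-b}$. The definitions give
$$\theta^216^b\le N_b\le A\,16^b,\qquad \sum_{t\in\text{block }b}s(t)^2\le2A\,4^b,\tag{2}$$
and block $b$ has at most $2A\,16^b$ periods.

### 4.4 One block

In this subsection we condition on the calendar. Fix a block $b$, and put $h=2^{-b}$ and $d_j=2m_j2^jh$. Since $m_j$ is nondecreasing, $\sum_{k\le j}m_ks_k\le d_j$. The speed limit therefore implies:

> $(\ast)$ If a level-$j$ round starts at base vector $x$, then all later prices in the block are within sup-distance $d_j$ of $x$.

**Lemma 5.** If firm $i$ follows the rule and all firms obey the speed limit, then
$$\mathbb E\sum_{t\in\text{block }b}V_i(p_t)\le C\theta^24^b.$$

*Proof.* Call a round or pause *clean* if firm $i$ has made no mistake in an earlier round of the block. This is determined when the round or pause begins.

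By Lemmas 1(c), 2(b) and 3, a clean round has conditional expected regret at most $Cns^2$. A clean pause has regret at most $Ch^2$ per period. By (2), these contributions total at most $CA4^b$.

Every other period follows a first mistake. Suppose it occurs in a level-$j$ round starting at $x$, and put $v=|g_i(x)|/s_j\ge2$. By $(\ast)$ and Lemmas 1(c) and 3, each later period of the block has regret at most
$$\frac{(Ks_j+Ld_j)^2}{2\mu}+(vs_j+Ld_j)d_j\le Cv\,d_j^2.$$
Given the history before that round, the mistake has probability at most $e^{-c_0\Gamma_jv}$. Since $v\ge2$ and $\Gamma_j\ge1$,
$$ve^{-c_0\Gamma_jv}\le ve^{-c_0v/2}e^{-c_0\Gamma_j}\le Ce^{-c_0\Gamma_j}.$$
Summing over the possible rounds of the first mistake, the remaining expected regret is at most
$$2A\,16^b\cdot C\sum_jm_jd_j^2e^{-c_0\Gamma_j}\le CAB\,4^b.$$
Lemma 4 completes the proof. ∎

**Lemma 6.** If all firms follow the rule, then every period $t$ of block $b$ satisfies
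$$\mathbb E\|p_t-p^*\|_\infty^2\le C\big(s(t)^2+H4^{-b}\big).$$

*Proof.* Let $Z=d_j$ if the first mistake by any firm in the block occurs at level $j$, and let $Z=0$ if there is no mistake.

Through the round of that first mistake, or through the whole block if there is none, Lemmas 1(b) and 3 give $\|p_t-p^*\|_\infty\le(K/\mu+1)s(t)$. After that round, $(\ast)$ gives $\|p_t-p^*\|_\infty\le(K/\mu+1)Z$.

By Lemma 2(a), some firm makes a mistake at level $j$ with probability at most $Fm_je^{-2c_0\Gamma_j}$. For $j>j_1$ we have $c_0\Gamma_j\ge\log F$, so this is at most $m_je^{-c_0\Gamma_j}$. Thus
$$\mathbb EZ^2\le d_{j_1}^2+\sum_{j>j_1}d_j^2m_je^{-c_0\Gamma_j}\le4h^2(H+B)\le CH4^{-b}.\qquad∎$$

### 4.5 Proof of Theorems 1 and 2

**Cumulative bounds.** Condition on the calendar. If period $T$ lies in block $b\ge1$, then $T\ge N_{b-1}\ge\theta^216^{b-1}$, so $4^b\le4\sqrt T/\theta$. Summing Lemmas 5 and 6 over blocks $0,\dots,b$ and using (2) gives
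$$R_i(T)\le C\theta\sqrt T,\qquad \sum_{t\le T}\mathbb E\|p_t-p^*\|_\infty^2\le C\theta H\sqrt T.\tag{3}$$
If $T$ lies in block $0$, then $T\le C\theta^2$, so $T\le C\theta\sqrt T$. Each summand is at most $C$, so (3) holds again. The regret bound used only the speed limit of the rivals.

By (A1), $|r_i(p_t)-r_i(p^*)|\le L\|p_t-p^*\|_\infty$. Cauchy–Schwarz and (3) give
$$\Delta_i(T)\le C\sqrt{\theta H}\;T^{3/4}.\tag{4}$$

**A fixed period.** Period $T$ can lie in block $b$ only if $T\le\sum_{k\le b}2A\,16^k\le3A\,16^b$, that is,
$$4^{-b}\le\sqrt{3A/T}.\tag{5}$$
In block $0$, and in the pause of any block $b$, we have $s(T)^2=4^{-b}\le\sqrt{3A/T}$.

Now let $b\ge1$. Because $W_{b-1}$ is uniform and independent of the other pauses, block $b$ starts at any given time with probability at most $1/N_{b-1}$. By (2),
$$\mathbb E\big[s(T)^2\,\mathbf 1\{T\text{ lies in a round of block }b\}\big]\le\frac{2A\,4^b}{N_{b-1}}\le C4^{-b}.$$
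Summing over the $b$ that satisfy (5) gives $\mathbb E\,s(T)^2\le C\theta/\sqrt T$. Lemma 6 and (5) now yield
$$\mathbb E\|p_T-p^*\|_\infty^2\le C\theta H/\sqrt T.\tag{6}$$

Substituting the bounds on $H$ from Lemma 4 into (3), (4) and (6) proves both theorems. ∎

The randomness of the calendar was used only for (6). Bounds (3) and (4) also hold with no pauses at all.

### 4.6 Proof of Corollary 4

Let $\mathrm{BR}_i(p)$ be the best response to $p_{-i}$. We claim that
$$|\mathrm{BR}_i(p)-\mathrm{BR}_i(q)|\le\sum_{j\ne i}w_{ij}|p_j-q_j|.$$
Suppose $\mathrm{BR}_i(p)-\mathrm{BR}_i(q)$ exceeds the right side. Then $g_i$ strictly decreases along the segment from $(\mathrm{BR}_i(q),q_{-i})$ to $(\mathrm{BR}_i(p),p_{-i})$. But optimality gives $g_i\le0$ at the first point and $g_i\ge0$ at the second, a contradiction. Exchanging $p$ and $q$ proves the claim.

Strong concavity gives $(p_i-\mathrm{BR}_i(p))^2\le2V_i(p)/\mu$. Put $Q_i=\big(\sum_{t\le T}\mathbb E(p_{i,t}-p_i^*)^2\big)^{1/2}$. Minkowski's inequality yields
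$$Q_i\le\sqrt{2R_i(T)/\mu}+\gamma\max_jQ_j.$$
Hence $\max_iQ_i\le CT^{1/4}/(1-\gamma)$. Finally, $\Delta_i(T)\le\sqrt T\sum_jQ_j\sup_P|\partial_jr_i|\le L\sqrt T\max_jQ_j$. ∎

## 5. Proof of Theorem 3

We first construct markets with nonnegative cross-price effects. Section 5.4 makes these effects strictly positive.

### 5.1 Markets whose equilibrium encodes a parity

Let $M=\lfloor F/3\rfloor$ and $h\in(0,\frac14]$. There are $2M$ *leaders*, indexed by $(k,\sigma)\in\{1,\dots,M\}\times\{\pm1\}$. The remaining firms, at least $F/3$ of them, are *followers*. The markets are indexed by $\omega\in\{0,1\}^M$. Call $\omega$ even or odd according to the parity of $\sum_k\omega_k$.

**Leaders.** Put $f(y)=h^2\sin((y-1)/h)$. At own price $y$, leader $(k,\sigma)$ has
$$\text{demand }\ 2-y+\sigma\omega_k\frac{f(y)}y,\qquad\text{revenue }\ 1-(y-1)^2+\sigma\omega_kf(y).$$
The second derivative of the revenue lies in $[-3,-1]$. Its maximizer is
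$$q_{k,\sigma}(\omega)=1+\sigma\omega_k\delta,\qquad \delta=zh,$$
where $z\in(0.4,0.5)$ solves $2z=\cos z$. Demand is at least $\frac12-2h^2>0$, and its slope is at most $-1+2h+4h^2<0$.

**Followers.** For $q\in\mathbb R^{2M}$, define
$$\Phi(q)=\max_{\omega'\text{ even}}\ \min_{k,\sigma}\big(q_{k,\sigma}-q_{k,\sigma}(\omega')\big).$$
This function is nondecreasing in each coordinate and 1-Lipschitz in the sup norm. At $q=q(\omega)$, the minimum equals $0$ if $\omega'=\omega$ and $-\delta$ otherwise. Thus $\Phi(q(\omega))$ is $0$ for even $\omega$ and $-\delta$ for odd $\omega$.

Let $\Psi$ be the convolution of $\Phi$ with a smooth probability density supported in $[-\delta/4,\delta/4]^{2M}$. Then $\Psi$ is smooth and nondecreasing, with $\|\nabla\Psi\|_1\le1$ and $|\Psi-\Phi|\le\delta/4$. On the leaders' price cube, $|\Psi|\le1$. Give follower $i$ the demand
$$\lambda_i(p)=2-p_i+\Psi(q)/4,$$
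where $q$ is the vector of leader prices. This demand is positive and does not depend on $\omega$.

These formulas give (A1) with $L=3$ and (A2) with $\mu=1$. Condition (A3) holds with $L=3$ because $\mathbb Ee^{|\varepsilon|/2}<2$ for a standard normal $\varepsilon$.

A follower's equilibrium price is $\pi(\omega)=1+\Psi(q(\omega))/8$, and its equilibrium revenue is $\pi(\omega)^2$. We have
$$\pi(\omega)\ge1-\frac{\delta}{32}\ \text{ for even }\omega,\qquad \pi(\omega)\le1-\frac{3\delta}{32}\ \text{ for odd }\omega.\tag{7}$$
So for both price and revenue, a gap of at least $\delta/16$ separates the even values from the odd values.

### 5.2 The parity is hard to learn

**Lemma 7.** Suppose a policy has $\max_iR_i(T)\le R$ in all $2^M$ markets, and
$$I:=8h^2\min(R,Th^2)\le\tfrac12\log(eM).$$
If $\omega$ is uniform, then any guess of its parity from the first $T$ periods is wrong with probability at least $1/125$.

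*Proof.* For leader $(k,\sigma)$, put $\psi_{k,\sigma,t}=\sigma f(p_{k,\sigma,t})/p_{k,\sigma,t}$, and define
$$\ell_k=\sum_{t\le T}\sum_\sigma\Big[\psi_{k,\sigma,t}\,(D_{k,\sigma,t}-2+p_{k,\sigma,t})-\tfrac12\psi_{k,\sigma,t}^2\Big].$$
Neither the policy nor the followers' demand law depends on $\omega$. So the likelihood ratio of the full history under $\omega$, relative to $\omega=0$, is $\exp(\sum_k\omega_k\ell_k)$.

Given the history, the bits are therefore independent, with odds $e^{\ell_k}$. The smallest possible posterior probability of error for the parity is
$$\frac12\Big(1-\prod_k|\tanh(\ell_k/2)|\Big)\ge\frac12\Big(1-\exp\Big(-\sum_ke^{-|\ell_k|}\Big)\Big).\tag{8}$$
Here we used $1-|\tanh(\ell/2)|=2/(1+e^{|\ell|})\ge e^{-|\ell|}$.

Fix $\omega$ and an index $k$ with $\omega_k=0$. Each leader in pair $k$ has regret exactly $\mathbb E\sum_t(p_{k,\sigma,t}-1)^2$. Also
$$\psi_{k,\sigma,t}^2\le4h^2\min\{(p_{k,\sigma,t}-1)^2,\ h^2\}.\tag{9}$$
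Hence $\mathbb E_\omega\sum_{t,\sigma}\psi_{k,\sigma,t}^2\le I$. The first part of $\ell_k$ is a martingale with variance at most $I$, so
$$\mathbb E_\omega|\ell_k|\le\sqrt I+I/2\le\tfrac12+I\le1+\tfrac12\log M.$$

With probability at least $1/2$, the vector $\omega$ has at least $M/2$ zeros. Given such an $\omega$, Markov's inequality shows that, with probability at least $1/2$, the average of $|\ell_k|$ over those zeros is at most $2+\log M$. On this event, Jensen's inequality gives
$$\sum_ke^{-|\ell_k|}\ge\frac M2\,e^{-2-\log M}=\frac1{2e^2}.$$
By (8), the probability of error is at least $\frac18\big(1-e^{-1/(2e^2)}\big)>\frac1{125}$. ∎

### 5.3 The three bounds

**Price error and revenue difference.** Put $\Lambda'=\log(eM)$. Since $F\le5M$, we have $\Lambda'\ge\Lambda/3$. Choose
$$h^2=\frac1{16}\min\Big\{1,\ \max\Big(\frac{\Lambda'}R,\sqrt{\frac{\Lambda'}T}\Big)\Big\}.$$
Then $I\le\Lambda'/2$, so Lemma 7 applies. Also $\delta^2\ge c\rho$.

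Fix a follower $i$ and a period $t\le T$. Both $p_{i,t}$ and $r_i(p_t)$ can be computed from the history without knowing $\omega$. Comparing either one with the midpoint of its gap from (7) gives a guess of the parity. By Lemma 7, for uniform $\omega$, each of the events
$$|p_{i,t}-p_i^*|\ge\delta/32,\qquad |r_i(p_t)-r_i(p^*)|\ge\delta/32$$
has probability at least $1/125$.

Use the first event at $t=T$ and sum over the followers. This gives $\mathbb E\|p_T-p^*\|_2^2\ge cF\rho$ on average over $\omega$. Use the second event and sum over $t$. This gives $\Delta_i(T)\ge cT\sqrt\rho$ on average over $\omega$. Each bound therefore holds for some $\omega$.

**Regret.** Take instead $h=T^{-1/4}/4$, and compare $\omega=0$ with $\omega=(1,0,\dots,0)$. By (9), the Kullback–Leibler divergence between the two laws of the history is at most $4Th^4=1/64$. By Pinsker's inequality, their total variation distance is less than $1/2$.

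Thus in every period, the two probabilities that leader $(1,+1)$ is at least $\delta/2$ from its optimal price sum to at least $1/2$. Such a deviation costs at least $\delta^2/8$. The two regrets therefore sum to at least $T\delta^2/16\ge c\sqrt T$.

### 5.4 Strictly positive cross-price effects

Add $\beta\sum_{j\ne i}p_j$ to every $\lambda_i$. For all sufficiently small $\beta>0$, the resulting markets belong to $\mathcal M$.

A policy for these markets can be simulated in the original markets by adding this known term to the observed demands. The law of the prices is unchanged. The functions $r_i$ and $g_i$ change uniformly by $O(F\beta)$, and so does $p^*$, by Lemma 1(b). For fixed $F$ and $T$, all three performance measures therefore change by $O(\beta)$, uniformly over policies.

Apply the regret bound of Section 5.3 to the simulated policy and let $\beta\to0$. This gives $R\ge c\sqrt T$. For small $\beta$, the simulated policy then has regret at most $2R$. Apply the other two bounds with $2R$ in place of $R$ and let $\beta\to0$. This proves Theorem 3. ∎

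## 6. Scope

The firms exchange no data, but they do share a price unit and a calendar. The rates are sharp in $F$ and $T$ for fixed $\mu$ and $L$. We have not optimized the dependence on these two constants, and for the universal schedule our bound is exponential in $L/\mu$.

The lower bound on revenue difference concerns the quantity bounded in Theorem 2 of [1], with the absolute value inside the sum. Our class places no uniform bound on second derivatives of $r_i$ taken only in rivals' prices, and the followers in Section 5 use this freedom. Smaller classes can have better dependence on $F$, as Corollary 4 shows.
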